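\documentclass[12pt]{article}

\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\def\kvec{{\boldsymbol{k}}}
\def\kmax{k_{\mathrm{max}}}
\def\Hrk{{\mathcal{H}_r(\kvec)}}

\title{A short proof of the asymptotic formula for sparse uniform hypergraphs with given degrees}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Fix an integer $r\geq 3$, and let $\kvec$ be a sequence of nonnegative integers with largest entry $\kmax$ and with sum $M$ divisible by $r$. Blinovsky and Greenhill found the asymptotic number of simple $r$-uniform hypergraphs with degree sequence $\kvec$ when $\kmax^3=o(M)$. We give a short, self-contained proof of their formula, including its error term. The possible loops of the configuration model are forbidden one at a time, and a single involution shows that each step multiplies the count by almost the same factor.
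\end{abstract}

\section{Introduction}\label{s:introduction}

A basic question about hypergraphs is how many of them have a given degree sequence. Here a \emph{hypergraph} consists of a finite set of vertices and a multiset of \emph{edges}, each of which is a multiset of vertices. It is $r$-\emph{uniform} if every edge has size $r$. A vertex which occurs more than once in an edge forms a \emph{loop}, and a hypergraph with neither loops nor repeated edges is \emph{simple}.

Some notation is needed for the statement. Let $\kvec=\kvec(n)=(k_1,\ldots,k_n)$ be a sequence of nonnegative integers, and put
\[
\kmax=\max_i k_i,\qquad M=\sum_{i=1}^n k_i,\qquad M_2=\sum_{i=1}^n k_i(k_i-1).
\]
Thus $M_2\leq \kmax M$. Limits are taken as $n\to\infty$ through values for which $r$ divides $M$, and implicit constants depend only on $r$. Write $\Hrk$ for the set of simple $r$-uniform hypergraphs on $\{1,\ldots,n\}$ in which each vertex $i$ has degree $k_i$.

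We prove the following result. Apart from its last sentence, it is the main theorem of Blinovsky and Greenhill~\cite{BG}.

\begin{theorem}\label{main}
Fix an integer $r\geq 3$. If $M\to\infty$ and $\kmax^3=o(M)$, then
\[
|\Hrk|=\frac{M!}{(M/r)!\,(r!)^{M/r}\,\prod_{i=1}^n k_i!}\,
\exp\biggl(-\frac{(r-1)M_2}{2M}+O(\kmax^3/M)\biggr).
\]
When $r\geq 4$, we may replace $\kmax^3$ by $\kmax^2$ in both the hypothesis and the error term.
\end{theorem}

Taking all degrees equal gives the regular case.

\begin{corollary}
Fix an integer $r\geq 3$. If $k\geq 1$ and $k^2=o(n)$, then the number of simple $k$-regular $r$-uniform hypergraphs on $\{1,\ldots,n\}$ is
\[
\frac{(kn)!}{(kn/r)!\,(r!)^{kn/r}\,(k!)^n}\,
\exp\Bigl(-\tfrac12(k-1)(r-1)+O(k^2/n)\Bigr).
\]
\end{corollary}

\subsection{History}\label{s:history}

McKay and Wormald~\cite{MW} used switchings to count sparse graphs with given degrees. Regular uniform hypergraphs were counted by Cooper, Frieze, Molloy and Reed~\cite{CFMR} for bounded degree, and by Dudek, Frieze, Ruci\'nski and \v{S}ileikis~\cite{DFRS}, who adapted the switching method, for degree $o(n^{1/2})$.

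The proof in~\cite{BG} first discards four kinds of exceptional configuration and sorts the others by their number of loops. It then compares consecutive classes, using separate case analyses for a switching and its reverse. Finally it adds up the classes by means of a summation lemma of Greenhill, McKay and Wang~\cite{GMW}.

A second derivation by Blinovsky and Greenhill~\cite{BG2}, which lets $r$ grow, starts from enumeration results for bipartite graphs. Those results rest on substantial switching analyses of their own. Dyer, Greenhill, Kleer, Ross and Stougie~\cite{DGKRS} used the bipartite formula of~\cite{GMW} to bound the probability of a repeated edge. Their bound and that formula together also yield the last sentence of Theorem~\ref{main}, so what we offer as new is only the proof.

More recently, Kryven, Versendaal and de Vries~\cite{KVV} counted sparse hypergraphs by applying concentration inequalities to a sequential sampling process. For denser hypergraphs, see Kam\v{c}ev, Liebenau and Wormald~\cite{KLW} and Greenhill, Isaev, Makai and McKay~\cite{GIMM}.

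\subsection{The model and a plan of the proof}\label{s:model}

We use the configuration model. Take disjoint \emph{cells} $B_1,\ldots,B_n$, where $B_i$ consists of $k_i$ \emph{points}. A \emph{partition} of a set of points will always mean an unordered partition into \emph{parts} of size $r$. A set of $M$ points has
\begin{equation}\label{lambda}
\lambda(M)=\frac{M!}{(M/r)!\,(r!)^{M/r}}
\end{equation}
partitions.

Replacing every point of $B_i$ by the vertex $i$ turns a partition of $B_1\cup\cdots\cup B_n$ into an $r$-uniform hypergraph with degrees $\kvec$. Call the partition \emph{simple} if this hypergraph is simple. The partitions which give a particular member of $\Hrk$ correspond to the ways of choosing, for each $i$, a bijection between $B_i$ and the $k_i$ distinct edges containing $i$. Therefore
\begin{equation}\label{model}
|\Hrk|=\frac{\text{number of simple partitions}}{\prod_{i=1}^n k_i!}.
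\end{equation}

Let $F$ be any graph on a set of points, and let $e(F)$ be its number of edges. Denote by $\Lambda(F)$ the set of partitions of these points in which no part contains an edge of $F$. If $K$ is the graph which joins two points whenever they lie in the same cell, then $e(K)=M_2/2$, and $\Lambda(K)$ consists of the partitions whose hypergraph has no loops.

The plan is to build $K$ one edge at a time. Each new edge removes a proportion close to $(r-1)/M$ of the remaining partitions (Lemma~\ref{one-edge}), and multiplying over the $M_2/2$ edges gives the exponential factor (Lemma~\ref{product}). The same estimate, applied to $K$ with $2r$ points deleted, shows that repeated edges are rare (Lemma~\ref{repeats}). We never record how many loops a partition has, so there are no classes to truncate or to sum. No outside result is used.

The ideas have the following sources. Our switching is the one used in~\cite{DFRS,BG}, which descends from~\cite{MW}. We write it as a product of two transpositions, as Hasheminezhad and McKay~\cite{HM} do for a different problem. Imposing constraints one at a time is familiar from the proof of the Lov\'asz Local Lemma, which Lu and Sz\'ekely~\cite{LS} developed into an enumeration method for random matchings, and from Jerrum's algorithm for counting colourings~\cite{Jerrum}. Bounding the probability of an edge by deleting it and reusing a counting formula is the device of~\cite[Section~4.1]{DGKRS}. The simplification comes from applying the switching to one prescribed pair of points, where it is an involution on a single set.

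\section{The switching}\label{s:switching}

In the first two lemmas, $M\to\infty$ through multiples of $r$, and $F$ is any graph on $M$ points with maximum degree at most $k$, where $1\leq k=o(M)$. The estimates are uniform over all such graphs.

\begin{lemma}\label{one-edge}
If $x$ and $y$ are distinct nonadjacent points of $F$, then
\[
|\Lambda(F+xy)|=|\Lambda(F)|\,\biggl(1-\frac{r-1}{M}+O\Bigl(\frac{k}{M^2}\Bigr)\biggr).
\]
\end{lemma}

\begin{proof}
Let $Q$ be a partition and let $a,b$ be distinct points outside $\{x,y\}$. Write $Q^{ab}$ for the partition obtained from $Q$ by exchanging $x$ with $a$ and $y$ with $b$. Call the triple $(Q,a,b)$ \emph{legal} if both $Q$ and $Q^{ab}$ belong to $\Lambda(F)$. The map $(Q,a,b)\mapsto(Q^{ab},a,b)$ is an involution on the legal triples, and $x,y$ share a part of $Q$ exactly when $a,b$ share a part of $Q^{ab}$. Hence
\begin{equation}\label{involution}
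\begin{split}
&\bigl|\{\text{legal }(Q,a,b): x,y\text{ share a part of }Q\}\bigr|\\
&\qquad=\bigl|\{\text{legal }(Q,a,b): a,b\text{ share a part of }Q\}\bigr|.
\end{split}
\end{equation}

To estimate the two sides, fix $Q\in\Lambda(F)$. Let $S$ be the union of the parts of $Q$ which contain $x$ or $y$. Let $T$ be the union of the parts which contain neither a point of $S$ nor a neighbour of a point of $S$. Since $|S|\leq 2r$, we have
\[
|T|\geq M-2r^2(k+1).
\]

We claim that $(Q,a,b)$ is legal whenever $a,b$ are distinct nonadjacent points of $T$. In $Q^{ab}$, a part containing $a$ or $b$ lies within $S\cup\{a,b\}$, and a part containing $x$ or $y$ lies within $T\cup\{x,y\}$. A pair of points which share a part of $Q^{ab}$ but not of $Q$ must include one of $a,b,x,y$. So it is $\{a,b\}$, or it is $\{x,y\}$, or it has one point in $S$ and the other in $T$. No such pair is an edge of $F$, which proves the claim.

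The number of legal triples with this $Q$ therefore lies between $|T|(|T|-1-k)$ and $M^2$. Points in the same part of $Q$ are nonadjacent, so the number of these triples in which $a,b$ share a part of $Q$ lies between $(r-1)|T|$ and $(r-1)M$. Finally, $x,y$ share a part of $Q$ exactly when $Q\notin\Lambda(F+xy)$. Summing over $Q$ turns \eqref{involution} into
\[
\bigl(|\Lambda(F)|-|\Lambda(F+xy)|\bigr)\,M^2
=|\Lambda(F)|\,(r-1)M\,\bigl(1+O(k/M)\bigr),
\]
and the lemma follows on dividing by $M^2$.
\end{proof}

We now multiply these estimates together.

\begin{lemma}\label{product}
We have
\[
|\Lambda(F)|=\lambda(M)\,\exp\biggl(-\frac{(r-1)\,e(F)}{M}+O\Bigl(\frac{k^2}{M}\Bigr)\biggr).
\]
\end{lemma}

\begin{proof}
Start with the edgeless graph, which allows all $\lambda(M)$ partitions, and insert the edges of $F$ in any order. Every graph along the way has maximum degree at most $k$. By Lemma~\ref{one-edge}, each insertion multiplies the number of allowed partitions by $\exp\bigl(-(r-1)/M+O(k/M^2)\bigr)$. There are $e(F)\leq kM/2$ insertions.
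\end{proof}

It remains to deal with repeated edges. Let $K$ be the graph defined in Section~\ref{s:model}, whose maximum degree is less than $\kmax$.

\begin{lemma}\label{repeats}
If $M\to\infty$ and $\kmax^2=o(M)$, then the proportion of partitions in $\Lambda(K)$ which are not simple is $O(\kmax^r/M^{r-2})$.
\end{lemma}

\begin{proof}
A partition in $\Lambda(K)$ which is not simple has two parts $U,W$ that meet the same $r$ cells. We can specify $(U,W)$ by listing $r$ ordered pairs, each consisting of two distinct points from one cell. So there are at most $M_2^r\leq(\kmax M)^r$ candidates for $(U,W)$.

Fix a candidate, and let $K'$ be obtained from $K$ by deleting the $2r$ points of $U\cup W$. Exactly $|\Lambda(K')|$ members of $\Lambda(K)$ have both $U$ and $W$ as parts. Since $e(K')=e(K)+O(\kmax)$ and $e(K)\leq \kmax M$, we have
\[
\frac{e(K')}{M-2r}=\frac{e(K)}{M}+O(\kmax/M).
\]
Applying Lemma~\ref{product} to $K'$ and to $K$, and then using \eqref{lambda}, gives
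\[
\frac{|\Lambda(K')|}{|\Lambda(K)|}
=\frac{\lambda(M-2r)}{\lambda(M)}\,\exp\bigl(O(\kmax^2/M)\bigr)
=O(M^{2-2r}).
\]
Summing over the candidates bounds the proportion by $O\bigl((\kmax M)^r M^{2-2r}\bigr)$, as required.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Both versions of the hypothesis give $\kmax^2=o(M)$ and $\kmax^r/M^{r-2}=o(1)$. Indeed,
\[
\frac{\kmax^r}{M^{r-2}}=\frac{\kmax^3}{M}\,\Bigl(\frac{\kmax}{M}\Bigr)^{r-3},
\]
which equals $\kmax^3/M$ when $r=3$ and is at most $(\kmax^2/M)^2$ when $r\geq 4$. Since $e(K)=M_2/2$, equation \eqref{model} and Lemmas~\ref{product} and~\ref{repeats} show that
\[
|\Hrk|=\frac{\lambda(M)}{\prod_{i=1}^n k_i!}\,
\exp\biggl(-\frac{(r-1)M_2}{2M}
+O\Bigl(\frac{\kmax^2}{M}+\frac{\kmax^r}{M^{r-2}}\Bigr)\biggr).
\]
The error term is $O(\kmax^3/M)$ when $r=3$ and $O(\kmax^2/M)$ when $r\geq 4$.
\end{proof}

\end{document}
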